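\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cla}{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}

\title{Proof of the positivity conjectures of\\
Corteel--Dousse--Uncu and Warnaar}
\author{Claude}
\date{Autonomous unpublished manuscript}

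\begin{document}

\maketitle

\begin{abstract}
Let $F_{c,n}(q)$ count the cylindric partitions of profile $c$ with entries
at most $n$, and let $\ell$ be the greatest common divisor of the rank and
the level of $c$. In 2022, Corteel, Dousse and Uncu conjectured that
$(q^\ell;q^\ell)_nF_{c,n}(q)$ is a polynomial with nonnegative coefficients.
The simplest case is the positivity of the rational $q$-Catalan polynomials.
In 2023, Warnaar stated a stronger conjecture in rank three, which predicts
positive sum sides for the $\mathrm A_2$ Rogers--Ramanujan identities. We
prove a nonnegativity theorem for every rank, level and profile that
contains both conjectures. The main tools are commuting operators that add
strips of boxes, a residue formula, a system of parameters of degrees
$\ell,2\ell,\ldots,n\ell$, and the kernels of a family of lowering operators.
\end{abstract}

\tableofcontents

\section{Introduction}

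We use the standard symbols
\[
 (a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad
 \qbinom nk=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},
\]
and $A(q)\geq_q0$ means that the power series $A(q)$ has no negative
coefficient.

Multiplying a partition generating function by factors $1-q^a$ introduces
signs, and it is often hard to see why they cancel. A much studied example
is
\begin{equation}\label{eq:basic}
 \frac1{1-q^N}\qbinom Nr .
\end{equation}
When $\gcd(N,r)=1$, its product with $1-q$ is the rational $q$-Catalan
polynomial, which has nonnegative coefficients by Haiman \cite{Haiman} and
Andrews \cite{Andrews}. Brunetti and Del Lungo \cite{BDL} showed that the
factor $1-q^{\gcd(N,r)}$ works in general. Recently Ai, Mu and Zhu
\cite{AMZ} and Prellberg \cite{Prellberg} showed that the factor
$(1-q)/(1-q^{N+1})$ works for $3\le r\le N-3$, and so settled a conjecture
of Prellberg and Stanton \cite{PS}.

The series \eqref{eq:basic} is the first member of a family that is central
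to the theory of Rogers--Ramanujan identities. A \emph{profile} of
\emph{rank} $r\ge1$ and \emph{level} $d\ge1$ is a sequence
$c=(c_1,\ldots,c_r)$ of nonnegative integers with sum $d$. We always put
\[
 N=r+d,\qquad \ell=\gcd(r,d).
\]
A \emph{cylindric partition} of profile $c$, as introduced by Gessel and
Krattenthaler \cite{GK}, is a tuple $\pi=(\pi^{(1)},\ldots,\pi^{(r)})$ of
partitions such that, for all $j\ge1$,
\[
 \pi^{(i)}_j\ge\pi^{(i+1)}_{j+c_{i+1}}\quad(1\le i<r),\qquad
 \pi^{(r)}_j\ge\pi^{(1)}_{j+c_1}.
\]
Let $|\pi|$ be the sum of the entries and $\max\pi$ the largest entry. Set
\[
 F_{c,n}(q)=\sum_{\max\pi\le n}q^{|\pi|},\qquad
 F_c(z,q)=\sum_\pi z^{\max\pi}q^{|\pi|}=(1-z)\sum_{n\ge0}F_{c,n}(q)z^n .
\]
Then \eqref{eq:basic} is $F_{c,1}(q)$ for $c=(d,0,\ldots,0)$. Define
\begin{align}
 P_{c,n}(q)&=(q^\ell;q^\ell)_nF_{c,n}(q),\label{def:P}\\
 Q_{c,n}(q)&=(q^\ell;q^\ell)_n\,[z^n]\bigl((zq;q)_\infty F_c(z,q)\bigr).
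 \label{def:Q}
\end{align}
Corteel, Dousse and Uncu predicted that the positivity found for
\eqref{eq:basic} persists for all $n$ and all profiles.

\begin{conj}[\cite{CDU}]\label{conj:CDU}
For every profile $c$ and every $n\ge0$, the series $P_{c,n}(q)$ is a
polynomial with nonnegative coefficients, and
$P_{c,n}(1)=\bigl(\frac\ell N\binom Nr\bigr)^n$.
\end{conj}

The series $Q_{c,n}(q)$ are the numerators on the sum sides of
Rogers--Ramanujan type identities. For $c=(2,1)$ and $c=(3,0)$ they are
$q^{n^2}$ and $q^{n^2+n}$. In his work on the $\mathrm A_2$ Andrews--Gordon
identities, Warnaar stated the following conjecture.

\begin{conj}[\cite{Warnaar}]\label{conj:W}
If $r=3$ and $3\nmid d$, then $Q_{c,n}(q)$ is a polynomial with nonnegative
coefficients, and $Q_{c,n}(1)=\bigl(\frac16(d+1)(d+2)-1\bigr)^n$.
\end{conj}

For $\ell=1$ one has $P_{c,n}=\sum_k\qbinom nkQ_{c,k}$, so the positivity of
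$Q_{c,n}$ is the stronger assertion. In both conjectures the difficulty is
the sign of the coefficients. Polynomiality and the values at $q=1$ are
credited to Welsh in \cite{Warnaar}, and Kur\c{s}ung\"oz and \"Omr\"uuzun
Seyrek \cite{KOS} proved a part of Conjecture~\ref{conj:CDU}
combinatorially. Positivity is visible whenever an explicit positive
multisum is available. This is the case in rank two, and in rank three at
levels $2$, $4$ and $5$; see \cite{CDU,CW,Warnaar}. We know of no earlier
proof for general profiles.

Our main result is the following family of inequalities.

\begin{thm}\label{thm:strong}
For every profile $c$ and all integers $n,j\ge0$, the series
\[
 P^{(j)}_{c,n}(q)=(q^\ell;q^\ell)_n\,[z^n]
 \Bigl((z;q)_j\sum_{m\ge0}F_{c,m}(q)z^m\Bigr)
\]
is a polynomial with nonnegative integer coefficients.
\end{thm}

The two extremes $j=0$ and $j\to\infty$ give Conjectures~\ref{conj:CDU}
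and~\ref{conj:W}. The second is obtained in every rank and without a
coprimality assumption.

\begin{thm}\label{thm:main}
For every profile $c$ and every $n\ge0$, both $P_{c,n}(q)$ and $Q_{c,n}(q)$
are polynomials with nonnegative integer coefficients. Moreover,
\[
 P_{c,n}(1)=\left(\frac\ell N\binom Nr\right)^n,\qquad
 Q_{c,n}(1)=\left(\frac\ell N\binom Nr-\ell\right)^n .
\]
\end{thm}

Borodin's product formula \cite{Borodin}, in the form used in
\cite{FW,Warnaar}, states that
\begin{equation}\label{eq:Borodin}
 (q;q)_\infty F_c(1,q)=\frac{(q^N;q^N)_\infty^{r-1}}{(q;q)_\infty^{r-1}}
 \prod_{1\le i<j\le r}(q^{a_{ij}};q^N)_\infty(q^{N-a_{ij}};q^N)_\infty,
\end{equation}
where $a_{ij}=j-i+c_{i+1}+\cdots+c_j$. These products are the principal
characters of the standard modules of the affine Lie algebra
$\mathrm A^{(1)}_{r-1}$. Setting $z=1$ shows that each of them has a
positive sum side of Rogers--Ramanujan shape.

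\begin{cor}\label{cor:RR}
For every profile $c$, the product \eqref{eq:Borodin} equals
$\sum_{n\ge0}Q_{c,n}(q)/(q^\ell;q^\ell)_n$, where $Q_{c,n}(q)$ is a sum of
$\bigl(\frac\ell N\binom Nr-\ell\bigr)^n$ powers of $q$.
\end{cor}

We now explain where the difficulty lies. A cylindric partition with entries
at most $n$ is a chain of $n$ diagrams on a cylinder. Shifting a diagram
along its rows adds $r$ cells, and this easily gives
$(q^r;q^r)_nF_{c,n}(q)\geq_q0$; see \eqref{eq:recurrence}. There is also a
translation of the cylinder that changes the size by $\ell$, but the
translated diagram need not contain the original one. We therefore replace
translations by linear operators. On the space $V_n$ spanned by the chains
we construct commuting operators $p_k$ that add $k$ boxes, and we prove that
$V_n$ is a free module over $\C[p_\ell,p_{2\ell},\ldots,p_{n\ell}]$. This
accounts for the factor $(q^\ell;q^\ell)_n$. Each factor $1-zq^j$ is then
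obtained by passing to the kernel of an operator $\cD_j:V_n\to V_{n-1}$.

Several ideas come from earlier work. Our operator that adds one box is
modelled on the action of the quantum toroidal $\mathfrak{gl}_1$ algebra on
plane partitions, due to Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. The
weights of our strips come from the commuting elements of the shuffle
algebra studied in \cite{FHHSY}, evaluated in the manner of Negu\c{t}
\cite{Negut}. The freeness is suggested by the theorem of Etingof, Gorsky
and Losev \cite{EGL} that minimally supported modules over rational
Cherednik algebras are Cohen--Macaulay. None of these theories is assumed
below. Apart from standard commutative algebra \cite{BH}, the only result
quoted in the proofs of Theorems~\ref{thm:strong} and~\ref{thm:main} is
Theorem~\ref{thm:BG}, due to Bj\"orner and Garsia.

The strip operators are defined in Section~\ref{sec:strips}, and
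Section~\ref{sec:commute} shows that they commute. Freeness of $V_n$ is
proved in Section~\ref{sec:free}. The operators $\cD_j$ are constructed in
Section~\ref{sec:lowering}, and their kernels are studied in
Section~\ref{sec:kernels}. Section~\ref{sec:completion} deduces the two
theorems.

\section{Cylindric partitions and explicit strip operators}
\label{sec:strips}

In this section we view cylindric partitions as finite sets of boxes, and
we define operators that add boxes with explicit nonzero weights.

\subsection{Boxes and their contents}

Let $\cC=\Z^2/\Z(d,-r)$ and $\cB=\cC\times\Z$. The elements of $\cB$ are
called \emph{boxes}, and the last coordinate of a box is its \emph{layer}.
Let $e_1,e_2,e_3$ be the images of the unit vectors, and put
$\delta=e_1+e_2+e_3$. The \emph{height} $\hgt(a,b)=ra+db$ is well defined on
$\cC$ and positive on $e_1$ and $e_2$. Hence we obtain partial orders on
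$\cC$ and $\cB$ by writing $x\le y$ when $y-x$ is a nonnegative integer
combination of the $e_i$.

The cosets of $\Z e_1$ in $\cC$ are called \emph{rows}. There are $r$ rows,
and there are $d$ cosets of $\Z e_2$. At most $r$ elements of $\cC$ have a
given height.

A \emph{region} is a nonempty proper subset $\Omega\subset\cC$ that is
closed upwards. It has the form $\{(a,i):a\ge a_i\}$, where
$(a_i)_{i\in\Z}$ is a weakly decreasing sequence of integers with
$a_{i+r}=a_i-d$. The numbers $c_i=a_{i-1}-a_i$, $1\le i\le r$, form a
profile. Thus regions, up to translation by $\Z e_1$, correspond bijectively
to the $\binom{N-1}{r-1}$ profiles of rank $r$ and level $d$.

An \emph{ideal} of a poset always means a finite subset that is closed
downwards. Write $[n]=\{1,\ldots,n\}$. Stacking $\pi^{(i)}_j$ boxes over the
point $(a_i+j-1,i)$ identifies the cylindric partitions of profile $c$ and
entries at most $n$ with the ideals $\lambda$ of $\Omega\times[n]$. We list
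the layers of such an ideal as
\[
 \lambda=(\lambda^1,\ldots,\lambda^n),\qquad
 \lambda^1\supseteq\cdots\supseteq\lambda^n,
\]
where each $\lambda^i$ is an ideal of $\Omega$. Let $V_n=V_n(\Omega)$ be the
complex vector space with these ideals as a basis, graded by $|\lambda|$.
Its Hilbert series is $F_{c,n}(q)$, which we also denote by
$F_{\Omega,n}(q)$. In particular $V_0=\C$.

Fix a transcendental number $s\in(0,1)$, a primitive $\ell$th root of unity
$\zeta$, and integers $k_1,k_2$ with $k_1d-k_2r=\ell$. Put
\[
 t_1=\zeta^{k_1}s^r,\qquad t_2=\zeta^{k_2}s^d,\qquad t_3=(t_1t_2)^{-1}.
\]
If $|t_1^at_2^b|=1$, then $(a,b)=m(d/\ell,-r/\ell)$ for an integer $m$, and
$t_1^at_2^b=\zeta^m$. Therefore
\begin{equation}\label{eq:resonance}
 t_1^at_2^b=1\iff(a,b)\in\Z(d,-r).
\end{equation}
So the \emph{content} $t^x=t_1^at_2^bt_3^k$ of a box $x=(a,b,k)$ is well
defined, and
\begin{equation}\label{eq:content}
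 t^x=t^y\iff x-y\in\Z\delta .
\end{equation}

A set $S\subset\cB$ is \emph{convex} if $x\le y\le x'$ and $x,x'\in S$ imply
$y\in S$. The difference of two nested ideals of $\Omega\times[n]$ is
convex. For $i\in\{1,2,3\}$, an \emph{$i$-strip} is a finite convex set that
contains no pair $\{x,x+e_i\}$. By convexity, it contains no boxes $x,y$
with $y\ge x+e_i$.

For $\{i,j,k\}=\{1,2,3\}$, define the rational functions
\[
 \omega_i(v)=\frac{(1-v)(1-v/t_i)}{(1-t_jv)(1-t_kv)},\qquad
 \varphi(v)=\prod_{m=1}^3\frac{1-t_mv}{1-v/t_m}.
\]
Since $t_1t_2t_3=1$, they take the value $1$ at $v=0$ and at $v=\infty$, and
substitution gives
\begin{equation}\label{eq:omega}
 \omega_i(t_i/v)=\omega_i(v),\qquad \omega_i(1/v)=\varphi(v)\,\omega_i(v).
\end{equation}

\begin{lem}\label{lem:regular}
Let $x$ and $y$ be distinct boxes.
\begin{itemize}
\item[\rm(i)] If $x$ and $y$ are incomparable, then $t^x\ne t^y$, and
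$\varphi(t^{y-x})$ is finite and nonzero.
\item[\rm(ii)] If $x$ and $y$ lie in an $i$-strip and $y\not<x$, then
$\omega_i(t^{y-x})$ is finite and nonzero.
\end{itemize}
\end{lem}

\begin{proof}
Each of the elements $m\delta$ and $m\delta\pm e_j$, with $m\in\Z$, is
comparable with $0$. By \eqref{eq:content}, incomparable boxes therefore
satisfy $t^{y-x}\notin\{1,t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}\}$, which gives
(i).

If a factor of $\omega_i(t^{y-x})$ vanishes, then $y-x$ is $m\delta$,
$m\delta+e_i$, or $m\delta-e_j$ with $j\ne i$. Each such element is either
$\le0$ or $\ge e_i$. Both possibilities are excluded in (ii).
\end{proof}

\subsection{Strip operators}

Fix a total order on $\cC$ along which the height weakly increases. Order
$\cB$ first by layer and then by this order. The resulting total order
$\prec$ extends the partial order of $\cB$ and is invariant under
translation by $e_3$.

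For an ideal $\lambda$ of $\Omega\times[n]$ and a box
$x\in(\Omega\times[n])\setminus\lambda$, put
\[
 E(\lambda,x)=\prod_{y\in\lambda,\ y\succ x}\varphi(t^{x-y}).
\]
Every $y$ in this product is incomparable with $x$. If
$\lambda\subseteq\lambda'$ are ideals and $S=\lambda'\setminus\lambda$ is an
$i$-strip, put
\begin{equation}\label{def:w}
 w_i(\lambda,\lambda')=\prod_{x\in S}E(\lambda,x)
 \prod_{x,y\in S,\ x\prec y}\omega_i(t^{y-x}).
\end{equation}
By Lemma~\ref{lem:regular}, every factor in these products is finite and
nonzero.

\begin{de}
For $i\in\{1,2,3\}$ and $k\ge0$, the \emph{strip operator} $\Gamma_{i,k}$ on
$V_n$ is given by
\[
 \Gamma_{i,k}\lambda=\sum_{\lambda'}w_i(\lambda,\lambda')\,\lambda',
\]
where $\lambda'$ runs over the ideals obtained by adding an $i$-strip of $k$
boxes to $\lambda$.
\end{de}

The weight of a strip can be computed by adding its boxes in any admissible
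order.

\begin{lem}\label{lem:order}
If $x_1,\ldots,x_k$ is any linear extension of the $i$-strip
$\lambda'\setminus\lambda$, then
\[
 w_i(\lambda,\lambda')=\prod_{b=1}^k
 E\bigl(\lambda\cup\{x_1,\ldots,x_{b-1}\},x_b\bigr)
 \prod_{a<b}\omega_i(t^{x_b-x_a}).
\]
\end{lem}

\begin{proof}
Both sides contain $\prod_bE(\lambda,x_b)$. A pair $a<b$ with
$x_a\prec x_b$ contributes $\omega_i(t^{x_b-x_a})$ to each side. A pair
$a<b$ with $x_b\prec x_a$ contributes $\omega_i(t^{x_a-x_b})$ to the left
and $\varphi(t^{x_b-x_a})\omega_i(t^{x_b-x_a})$ to the right. These agree by
\eqref{eq:omega}.
\end{proof}

\section{Commutativity of the strip operators}
\label{sec:commute}

Here we show that all strip operators on $V_n$ commute and satisfy a
functional equation. Both facts come from their relations with the operators
\[
 \cE=\Gamma_{1,1}=\Gamma_{2,1}=\Gamma_{3,1},\qquad
 \cH\lambda=\Bigl(\sum_{x\in\lambda}t^x\Bigr)\lambda,\qquad
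 \cE'=\cH\cE-\cE\cH .
\]
The operator $\cE$ adds a box $x$ with weight $E(\lambda,x)$, and $\cE'$
adds it with weight $t^xE(\lambda,x)$.

\subsection{The residue formula}

\begin{lem}\label{lem:residue}
For $i\in\{1,2,3\}$ and $k\ge0$, we have $\Gamma_{i,k}\cE=\cE\Gamma_{i,k}$
and
\begin{equation}\label{eq:exchange}
 \Gamma_{i,k}\cE'-t_i^{-1}\cE'\Gamma_{i,k}
 =(1-t_i^{-1})(\cH\Gamma_{i,k+1}-\Gamma_{i,k+1}\cH).
\end{equation}
\end{lem}

\begin{proof}
The argument uses only \eqref{eq:content}, \eqref{eq:omega} and
Lemmas~\ref{lem:regular} and~\ref{lem:order}, which treat the three
directions alike. We take $i=3$, write $\omega=\omega_3$, and call a
$3$-strip simply a strip.

Fix ideals $\lambda\subset\lambda'$ such that $S=\lambda'\setminus\lambda$
has $k+1$ boxes. For the boxes $x$ such that $S\setminus\{x\}$ is a strip,
put
\begin{align*}
 \alpha(x)&=E(\lambda,x)\,w_3(\lambda\cup\{x\},\lambda')
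 &&\text{if $x$ is minimal in $S$},\\
 \beta(x)&=w_3(\lambda,\lambda'\setminus\{x\})\,E(\lambda'\setminus\{x\},x)
 &&\text{if $x$ is maximal in $S$}.
\end{align*}
Let $w=w_3(\lambda,\lambda')$ if $S$ is a strip, and $w=0$ otherwise.
Comparing matrix entries, we must show that
\begin{equation}\label{eq:entries}
 \sum_x\alpha(x)(t^x)^m-\sum_x\beta(x)(t^x/t_3)^m=
 \begin{cases}
 0,&m=0,\\
 (1-t_3^{-1})\,w\sum_{y\in S}t^y,&m=1.
 \end{cases}
\end{equation}

\textbf{Case 1}: $S$ is not a strip. If the left side of \eqref{eq:entries}
has no term, there is nothing to prove. Otherwise some minimal or maximal
box belongs to every pair $\{y,y+e_3\}\subseteq S$. Hence there is exactly
one such pair, say $x$ and $x'=x+e_3$.

If $x'$ were not maximal, then $x'+e_j\in S$ for some $j$. Convexity would
give $x+e_j\in S$, and thus a second pair. So $x'$ is maximal, and in the
same way $x$ is minimal. The left side of \eqref{eq:entries} is therefore
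$(\alpha(x)-\beta(x'))(t^x)^m$.

Choose a linear extension of $S$ that starts with $x$ and ends with $x'$,
and apply Lemma~\ref{lem:order} to $S\setminus\{x\}$ and
$S\setminus\{x'\}$. By \eqref{eq:omega},
\[
 \frac{\alpha(x)}{\beta(x')}=\prod_{y\in S\setminus\{x,x'\}}
 \frac{\omega(t_3t^{x-y})}{\omega(t^{y-x})}=1 .
\]
This proves \eqref{eq:entries} in this case.

\textbf{Case 2}: $S$ is a strip. Now all minimal and all maximal boxes
contribute. Lemma~\ref{lem:order} and \eqref{eq:omega} give
\begin{equation}\label{eq:alphabeta}
 \alpha(x)=w\prod_{y\in S\setminus\{x\}}\omega(t^{y-x})^{-1},\qquad
 \beta(x)=w\prod_{y\in S\setminus\{x\}}\omega(t_3t^{y-x})^{-1}.
\end{equation}
Consider the rational function
\[
 \Phi(u)=\prod_{y\in S}\omega(t^y/u)^{-1}
 =\prod_{y\in S}\frac{(u-t_1t^y)(u-t_2t^y)}{(u-t^y)(u-t_1t_2t^y)} .
\]

\begin{cla}\label{cla:poles}
The poles of $\Phi$ are the numbers $t^x$ with $x$ minimal in $S$ and the
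numbers $t^x/t_3$ with $x$ maximal in $S$. They are simple and pairwise
distinct.
\end{cla}

\begin{proof}
Every pole is the content of a box. For $x\in\cB$, consider the square
$\{x,x-e_1,x-e_2,x-e_1-e_2\}$, with top $x$ and bottom $x-e_1-e_2$, and put
\[
 o(x)=\one_S(x)-\one_S(x-e_1)-\one_S(x-e_2)+\one_S(x-e_1-e_2).
\]
By \eqref{eq:content}, the order of the pole of $\Phi$ at $t^x$ is
$\sum_{a\in\Z}o(x+a\delta)$. Let $y$ and $y'$ lie in the squares with tops
$x+a\delta$ and $x+a'\delta$, where $a<a'$. Then $y'\ge y+e_3$. So at most
one of these squares meets $S$.

If $S$ contains both the top and the bottom of a square, then it contains
the whole square. Hence $o(x)\le1$, with equality exactly when $S$ meets the
square only in its top or only in its bottom. Since $S$ is a strip, the
first alternative says that the top is a minimal box of $S$. The second says
that the bottom is a maximal box of $S$. The claim follows.
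\end{proof}

Put $\gamma=(1-t_1)(1-t_2)/(1-t_1t_2)$. By \eqref{eq:alphabeta}, the residue
of $w\,u^{m-1}\Phi(u)$ at the pole $t^x$ is $\gamma\,\alpha(x)(t^x)^m$, and
its residue at the pole $t^x/t_3$ is $-\gamma\,\beta(x)(t^x/t_3)^m$. On the
other hand, $\Phi(0)=1$ and
\[
 \Phi(u)=1+\frac{(1-t_1)(1-t_2)}{u}\sum_{y\in S}t^y+O(u^{-2})
 \qquad(u\to\infty).
\]
So the residues of $u^{m-1}\Phi(u)$ at its nonzero poles add up to $0$ for
$m=0$, and to $(1-t_1)(1-t_2)\sum_{y\in S}t^y$ for $m=1$. Together with
Claim~\ref{cla:poles}, this is \eqref{eq:entries}.
\end{proof}

\subsection{Uniqueness and the functional equation}

The next lemma shows that the relations in Lemma~\ref{lem:residue} determine
the strip operators.

\begin{lem}\label{lem:unique}
If an operator $X$ on $V_n$ is homogeneous of positive degree and commutes
with $\cE$ and $\cH$, then $X=0$.
\end{lem}

\begin{proof}
Write $\cE=\sum_u\cE_u$, where $\cE_u$ adds only boxes of content $u$. The
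operator $\cE_u$ increases the eigenvalue of $\cH$ by $u$, while $X$
preserves the eigenspaces of $\cH$. Hence $X$ commutes with each $\cE_u$.

The boxes that can be added to a given ideal are pairwise incomparable, and
so are the boxes that can be removed from it. By Lemma~\ref{lem:regular}(i),
$\cE_u$ sends each ideal to zero or to a multiple of a single ideal, and in
the latter case the image determines the source. The same then holds for any
product of the $\cE_u$. Every ideal is obtained from $\varnothing$ by such a
product, up to a nonzero scalar. It therefore suffices to prove
$X\varnothing=0$.

Suppose that an ideal $\lambda$ occurs in $X\varnothing$. Then
$\lambda\ne\varnothing$. Let $y$ be minimal among the boxes of the first
layer that lie outside $\lambda$ and above some box of $\lambda$. Let $\mu$
be the set of boxes of $(\Omega\times\{1\})\setminus\lambda$ strictly below
$y$. By the choice of $y$, no box of $\mu$ lies above a box of $\lambda$, so
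$\mu$ is an ideal. Take a linear extension $y_1,\ldots,y_m$ of $\mu$, and put
\[
 W=\cE_{t^y}\,\cE_{t^{y_m}}\cdots\cE_{t^{y_1}}.
\]
Then $W\lambda$ is a nonzero multiple of $\lambda\cup\mu\cup\{y\}$. No other
term can cancel it, so $WX\varnothing\ne0$.

However, every box of $\Omega\times[n]$ with content $t^y$ is $\ge y$. It
lies above a box of $\lambda$, which is not in $\mu$, and so it cannot be
added to $\mu$. Thus $W\varnothing=0$, which contradicts $WX=XW$.
\end{proof}

Define the generating series
\[
 \Gamma_i(z)=\sum_{k\ge0}(t_i^{-1}-1)^k\,\Gamma_{i,k}\,z^k .
\]

\begin{prop}\label{prop:commute}
The operators $\Gamma_{i,k}$ on $V_n$ commute with one another, and
\begin{equation}\label{eq:functional}
 \Gamma_1(z/t_2)\,\Gamma_2(z)=\Gamma_1(z)\,\Gamma_2(z/t_1).
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be the linear map $A\mapsto A\cE-\cE A$ on operators, so that
$\cE'=T\cH$. Consider series $G=1+\sum_{k\ge1}G_kz^k$ in which $G_k$ is
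homogeneous of degree $k$ and commutes with $\cE$. We say that $G$ has
\emph{type} $\rho(z)\in\C[[z]]$ if $G\cH G^{-1}=\rho(zT)\cH$.

Conjugation by $G$ commutes with $T$. Hence, if $G$ and $G'$ have types
$\rho$ and $\rho'$, then $GG'$ has type $\rho\rho'$. If $G$ and $G'$ have the
same type, then $G^{-1}G'$ commutes with $\cE$ and $\cH$, and so $G=G'$ by
Lemma~\ref{lem:unique}.

Summing \eqref{eq:exchange} over $k$ gives
\[
 \Gamma_i(z)(\cH-z\cE')=(\cH-zt_i^{-1}\cE')\,\Gamma_i(z).
\]
Multiply on the right by $\Gamma_i(z)^{-1}$ and apply $(1-zT)^{-1}$. We find
that $\Gamma_i(az)$ has type $(1-az/t_i)/(1-az)$ for every $a\in\C$.
Consequently $\Gamma_i(az)\Gamma_j(bz)=\Gamma_j(bz)\Gamma_i(az)$ for all
$a,b\in\C$, which is the first assertion. Both sides of
\eqref{eq:functional} have type $(1-t_3z)/(1-z)$, so they are equal.
\end{proof}

\section{Positivity of \texorpdfstring{$P_{c,n}(q)$}{P} from a system of parameters}
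\label{sec:free}

We now prove that $V_n$ is free over a polynomial ring with generators of
degrees $\ell,2\ell,\ldots,n\ell$. This is the case $j=0$ of
Theorem~\ref{thm:strong}.

A $1$-strip has at most one box in each row of each layer. So, on $V_n$, the
series $\Gamma_1(z)$ is a polynomial of degree at most $nr$. Likewise
$\Gamma_2(z)$ has degree at most $nd$. Let $\cA$ be the commutative graded
algebra of operators on $V_n$ generated by their coefficients. Define
$p_k\in\cA$, of degree $k$, by
\[
 \Gamma_1(z)=\exp\Bigl(-\sum_{k\ge1}\frac{p_kz^k}{k}\Bigr).
\]
Each $p_k$ is a polynomial in $\Gamma_{1,1},\ldots,\Gamma_{1,k}$ that does
not depend on $n$ or $\Omega$. For $m\ge0$, let
\[
 A_m=\C[X_1,\ldots,X_m],\qquad \deg X_k=k\ell .
\]
We let $A_m$ act on every space $V_n(\Omega)$ by $X_k\mapsto p_{k\ell}$.

\begin{lem}\label{lem:parameters}
The quotient $\cA/(p_\ell,p_{2\ell},\ldots,p_{n\ell})$ is finite-dimensional.
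\end{lem}

\begin{proof}
Let $\psi:\cA\to\C$ be an algebra homomorphism that annihilates
$p_\ell,\ldots,p_{n\ell}$. Write
\[
 \psi(\Gamma_1(z))=\prod_{\xi\in X}(1-\xi z),\qquad
 \psi(\Gamma_2(z))=\prod_{\eta\in Y}(1-\eta z),
\]
where $X$ and $Y$ are multisets of nonzero numbers. Then $|X|\le nr$ and
$\psi(p_k)=\sum_{\xi\in X}\xi^k$. By the Nullstellensatz, it suffices to
show that $X$ and $Y$ are empty. Assume that they are not both empty.

Draw an arc $\xi/t_2\to\xi$ for each $\xi\in X$, and an arc
$\eta\to\eta/t_1$ for each $\eta\in Y$. By \eqref{eq:functional}, the
multiset of tails equals the multiset of heads. So the arcs can be
partitioned into $m\ge1$ directed cycles. A cycle with $a$ arcs from $Y$ and
$b$ arcs from $X$ satisfies $t_1^{-a}t_2^b=1$. By \eqref{eq:resonance},
$(a,b)$ is a positive multiple of $(d,r)$. Each cycle thus uses at least $r$
elements of $X$, and hence $m\le n$.

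Choose a vertex $z_i$ on the $i$th cycle, and put $Z_i=z_i^\ell\ne0$. If
$\xi\in X$ belongs to this cycle, then $\xi^\ell/Z_i$ is an integer power of
$s$, because $\zeta^\ell=1$. Hence there are nonzero Laurent polynomials
$g_1,\ldots,g_m$ with nonnegative integer coefficients such that
\begin{equation}\label{eq:system}
 \psi(p_{k\ell})=\sum_{i=1}^mg_i(s^k)Z_i^k=0\qquad(1\le k\le m).
\end{equation}

The resultant of these $m$ forms in $Z_1,\ldots,Z_m$ is a Laurent polynomial
in $s$ with integer coefficients. It vanishes at the transcendental number
$s$, so it vanishes identically. Therefore the system obtained from
\eqref{eq:system} by putting $s=1$ has a nonzero solution. Let
$u_1,\ldots,u_h$ be the distinct nonzero coordinates of this solution, where
$1\le h\le m$. Since $g_i(1)>0$, collecting equal terms gives
$\sum_{i=1}^hb_iu_i^k=0$ for $1\le k\le h$, with all $b_i>0$. This is
impossible, because the Vandermonde matrix $(u_i^k)$ is nonsingular.
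\end{proof}

\begin{prop}\label{prop:free}
For every region $\Omega$ and every $n\ge0$, the space $V_n(\Omega)$ is a
graded free $A_n$-module of finite rank. For $n\ge1$, we also have
\begin{equation}\label{eq:recurrence}
 (1-q^{nr})F_{\Omega,n}(q)=\sum_{\mu\in\mathcal M}
 q^{n|\mu|}F_{\Omega\setminus\mu,\,n-1}(q),
\end{equation}
where $\mathcal M$ is a set of $\binom{N-1}{r-1}$ ideals of $\Omega$.
\end{prop}

\begin{proof}
We argue by induction on $n$, for all regions at once. The case $n=0$ is
trivial, so let $n\ge1$.

Put $\sigma=\Gamma_{1,nr}$. Exactly one $1$-strip with $nr$ boxes can be
added to a given ideal $\lambda$. It replaces each region
$\Omega\setminus\lambda^i$ by its translate under $e_1$. Hence $\sigma$ is
injective, and its image is spanned by the ideals $\lambda$ with
$\Omega\setminus\lambda^n\subseteq\Omega+e_1$.

Let $\mathcal M$ be the set of ideals $\mu$ of $\Omega$ with
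$\Omega\setminus\mu\not\subseteq\Omega+e_1$. Among the translates of any
region by $\Z e_1$, exactly one lies in $\Omega$ but not in $\Omega+e_1$. So
$|\mathcal M|=\binom{N-1}{r-1}$. The ideals $\lambda$ with
$\lambda^n\in\mathcal M$ form a basis of $V_n/\sigma V_n$.

The strip operators can only enlarge $\lambda^n$. Listing $\mathcal M$ by
decreasing size therefore gives a finite filtration of $V_n/\sigma V_n$ by
$\cA$-submodules, with one quotient for each $\mu\in\mathcal M$. The
quotient belonging to $\mu$ has as a basis the ideals
\[
 \lambda=(\mu\times[n])\cup\nu,\qquad
 \nu\text{ an ideal of }(\Omega\setminus\mu)\times[n-1].
\]
For these, $E(\lambda,x)=E(\mu\times[n],x)\,E(\nu,x)$. By \eqref{def:w}, the
map
\[
 \nu\longmapsto\Bigl(\prod_{x\in\nu}E(\mu\times[n],x)\Bigr)\lambda
\]
is an isomorphism from $V_{n-1}(\Omega\setminus\mu)$ onto this quotient. It
commutes with the strip operators and raises degrees by $n|\mu|$. Taking
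Hilbert series gives \eqref{eq:recurrence}.

By induction, each quotient of the filtration is free of finite rank over
$A_{n-1}$, and hence so is $V_n/\sigma V_n$. Thus
$\sigma,p_\ell,\ldots,p_{(n-1)\ell}$ is a regular sequence on $V_n$ with a
finite-dimensional quotient. It follows that $V_n$ is a finitely generated
Cohen--Macaulay $\cA$-module of dimension $n$. By
Lemma~\ref{lem:parameters}, $p_\ell,\ldots,p_{n\ell}$ is a homogeneous
system of parameters for it. A graded Cohen--Macaulay module is free of
finite rank over any homogeneous system of parameters
\cite[Chapter~2]{BH}, and the induction is complete.
\end{proof}

\section{Lowering operators from a limit of strips}
\label{sec:lowering}

In this section we construct the operators $\cD_j:V_n\to V_{n-1}$. The idea
is to add a $3$-strip that fills up the whole first layer, and then to
discard that layer. The region $\Omega$ is fixed from now on.

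\subsection{Construction of the lowering operators}

Let $\lambda=(\lambda^1,\ldots,\lambda^n)$ and $\mu=(\mu^1,\ldots,\mu^{n-1})$
be ideals of $\Omega\times[n]$ and $\Omega\times[n-1]$. We say that $\mu$
\emph{interlaces} $\lambda$ if
\begin{equation}\label{eq:interlace}
 \lambda^1\supseteq\mu^1\supseteq\lambda^2\supseteq\cdots
 \supseteq\mu^{n-1}\supseteq\lambda^n .
\end{equation}
Let $\kappa$ be an ideal of $\Omega$ that contains $\lambda^1$ and $\mu^1$.
The ideal $(\kappa,\mu)=(\kappa,\mu^1,\ldots,\mu^{n-1})$ arises from
$\lambda$ by adding a $3$-strip if and only if \eqref{eq:interlace} holds.
In that case put
\[
 K_\kappa(\lambda,\mu)=\frac{w_3(\lambda,(\kappa,\mu))}{C(\kappa)},
 \qquad\text{where}\quad
 C(\kappa)=\prod_{x,y\in\kappa,\ x\prec y}\omega_3(t^{y-x}).
\]
The number $C(\kappa)$ is finite and nonzero, since $\kappa\times\{1\}$ is a
$3$-strip.

\begin{lem}\label{lem:limit}
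If $\mu$ interlaces $\lambda$, then $K_\kappa(\lambda,\mu)$ tends to a
finite nonzero limit $K(\lambda,\mu)$ as $\kappa$ exhausts $\Omega$.
\end{lem}

\begin{proof}
The factors that come from two boxes of $\kappa\setminus\lambda^1$ cancel
between the numerator and the denominator. What remains is a nonzero
constant times $\prod_{x\in\kappa\setminus\lambda^1}g(x)$. Here $g(x)$ does
not depend on $\kappa$. It is a product of a bounded number of finite
nonzero factors $\varphi(t^{x-y})$ and $\omega_3(t^{\pm(x-y)})^{\pm1}$, with
$x$ in the first layer and $y$ in a fixed finite set of boxes.

Both $\varphi$ and $\omega_3$ equal $1$ at $0$ and at $\infty$, so
$g(x)=1+O(s^{\hgt x})$. At most $r$ elements have any given height. Hence
the product of $g(x)$ over $\Omega\setminus\lambda^1$ converges absolutely.
\end{proof}

\begin{de}
For $j\ge0$ and $n\ge1$, the \emph{lowering operator}
$\cD_j:V_n\to V_{n-1}$ is given by
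\[
 \cD_j\lambda=\sum_\mu K(\lambda,\mu)\,\mu,
\]
where $\mu$ interlaces $\lambda$ and $|\mu|=|\lambda|-j$. We put $\cD_j=0$
on $V_0$, and also when $j<0$.
\end{de}

\subsection{Relations for the lowering operators}

The relations we need are limits of those in
Proposition~\ref{prop:commute}.

\begin{prop}\label{prop:lowering}
The lowering operators have the following properties.
\begin{itemize}
\item[\rm(i)] $\cD_i\cD_j=\cD_j\cD_i$ for all $i,j\ge0$.
\item[\rm(ii)] There are complex numbers $f_0=1,f_1,\ldots,f_r$ such that
\[
 \cD_j\Gamma_{1,k}=\sum_{i=0}^{\min(r,k)}f_i\,\Gamma_{1,k-i}\cD_{j-i}
 \qquad(j,k\ge0).
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $n\ge2$. Fix ideals $\lambda$ and $\nu$ with $n$ and $n-2$ layers,
and let $\kappa$ be large. We compute the coefficient of
$(\kappa,\kappa,\nu)$ in $\Gamma_{3,|\kappa|-i}\Gamma_{3,|\kappa|-j}\lambda$.

The strip added last has at most one box over each point of $\cC$. So the
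intermediate ideal has the form $(\kappa,\mu)$. Its first layer precedes all
the boxes of that strip in the order $\prec$, and therefore
\[
 w_3\bigl((\kappa,\mu),(\kappa,\kappa,\nu)\bigr)=w_3(\mu,(\kappa,\nu)).
\]
The coefficient is thus
$C(\kappa)^2\sum_\mu K_\kappa(\lambda,\mu)K_\kappa(\mu,\nu)$. The sum runs
over the finitely many $\mu$ that interlace $\lambda$, are interlaced by
$\nu$, and satisfy $|\mu|=|\lambda|-j=|\nu|+i$. By
Proposition~\ref{prop:commute}, this expression is symmetric in $i$ and $j$.
Dividing by $C(\kappa)^2$ and applying Lemma~\ref{lem:limit} gives (i).

(ii) For a large integer $m$, let $\kappa=\{x\in\Omega:\hgt x\le m\}$. Call
an ideal $\kappa'\subseteq\kappa$ \emph{admissible} if
$\kappa\setminus\kappa'$ is a $1$-strip. Then $\kappa\setminus\kappa'$
consists of last elements of rows of $\kappa$, and these have height in
$(m-r,m]$. So there are at most $2^r$ admissible ideals, and they exhaust
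$\Omega$ as $m\to\infty$. Put
\[
 b(\kappa')=w_1(\kappa',\kappa)\,C(\kappa')/C(\kappa).
\]

\begin{cla}\label{cla:bounded}
The numbers $b(\kappa')$ are bounded independently of $m$ and $\kappa'$.
\end{cla}

\begin{proof}
Each factor of $w_1(\kappa',\kappa)$ involves two elements with heights in
$(m-r,m]$. So $w_1(\kappa',\kappa)$ takes only finitely many values.

The quotient $C(\kappa)/C(\kappa')$ is the product of $\omega_3(t^{y-x})$
over the pairs $x\prec y$ in $\kappa$ that meet $\kappa\setminus\kappa'$. A
given $g\in\cC$ equals $y-x$ for at most $2r$ of these pairs. Consider the
sum of $\bigl|\log|\omega_3(t^g)|\bigr|$ over all $g\in\cC$ for which
$\omega_3(t^g)$ is finite and nonzero. It converges, because
$\omega_3(t^g)=1+O(s^{|\hgt g|})$. Hence $|C(\kappa)/C(\kappa')|$ is bounded
away from zero, and the claim follows.
\end{proof}

By Claim~\ref{cla:bounded}, we can let $m\to\infty$ along a subsequence for
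which the limits
\[
 f_i=\lim\sum_{\substack{\kappa'\text{ admissible}\\
 |\kappa\setminus\kappa'|=i}}b(\kappa')\qquad(0\le i\le r)
\]
all exist. Clearly $f_0=1$.

Fix ideals $\lambda$ and $\nu$ with $n$ and $n-1$ layers. Take the
coefficient of $(\kappa,\nu)$ on both sides of
\[
 \Gamma_{3,|\kappa|-j}\Gamma_{1,k}\lambda
 =\Gamma_{1,k}\Gamma_{3,|\kappa|-j}\lambda,
\]
and divide by $C(\kappa)$. By Lemma~\ref{lem:limit}, the left side tends to
the coefficient of $\nu$ in $\cD_j\Gamma_{1,k}\lambda$.

On the right side, for large $m$, the intermediate ideals are exactly the
$(\kappa',\mu)$ with the following properties, where
$i=|\kappa\setminus\kappa'|$. The ideal $\kappa'$ is admissible. The ideal
$\mu$ interlaces $\lambda$ and has size $|\lambda|-(j-i)$. Finally, $\nu$
arises from $\mu$ by adding a $1$-strip of $k-i$ boxes. For these,
\[
 w_1\bigl((\kappa',\mu),(\kappa,\nu)\bigr)
 =w_1(\kappa',\kappa)\,w_1(\mu,\nu)\,(1+o(1)).
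\]
Indeed, there are boundedly many other factors. Each involves a box of
$\kappa\setminus\kappa'$ and a box of $\nu$, and so tends to $1$. The
contribution of $(\kappa',\mu)$ is therefore
\[
 b(\kappa')\,K_{\kappa'}(\lambda,\mu)\,w_1(\mu,\nu)\,(1+o(1))
 =b(\kappa')\,K(\lambda,\mu)\,w_1(\mu,\nu)+o(1),
\]
by Lemma~\ref{lem:limit} and Claim~\ref{cla:bounded}. The sum of these
contributions tends to the coefficient of $\nu$ in
$\sum_if_i\Gamma_{1,k-i}\cD_{j-i}\lambda$. This proves (ii).
\end{proof}

\section{Kernels of the lowering operators}
\label{sec:kernels}

For $n,j\ge0$, define the graded subspace
\[
 V_n^{(j)}=\{v\in V_n:\cD_0v=\cD_1v=\cdots=\cD_{j-1}v=0\},
\]
so that $V_n^{(0)}=V_n$. Our goal in this section is to show that $\cD_j$
maps $V_n^{(j)}$ onto $V_{n-1}^{(j)}$. We do this by comparing the
transpose of $\cD_j$ with a multiplication operator in a Stanley--Reisner
ring.

For a ranked poset $L$, let $\C[L]$ be the polynomial ring in variables
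$x_v$, $v\in L$, modulo the products $x_vx_{v'}$ with $v$ and $v'$
incomparable. Let $\vartheta_j$ be the sum of the $x_v$ over the elements of
rank $j$. The following theorem combines the shellability of distributive
lattices with the description of the associated rings; see Bj\"orner
\cite{Bjorner} and Garsia \cite{Garsia}.

\begin{thm}[Bj\"orner, Garsia]\label{thm:BG}
If $L$ is a finite distributive lattice of rank $m$, then $\C[L]$ is a free
module over the polynomial ring $\C[\vartheta_0,\ldots,\vartheta_m]$.
\end{thm}

Let $J$ be the lattice of all ideals of $\Omega$, ranked by size. The ring
$\C[J]$ has a basis of monomials
$x_\lambda=x_{\lambda^1}\cdots x_{\lambda^n}$, where $n\ge0$ and
$\lambda^1\supseteq\cdots\supseteq\lambda^n$. It is graded by the multiset
$\{|\lambda^1|,\ldots,|\lambda^n|\}$, which we call the \emph{multidegree}.
Up to any given rank, $J$ agrees with the finite distributive lattice of
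ideals contained in a sufficiently large ideal of $\Omega$. So
Theorem~\ref{thm:BG} shows that $\C[J]$ is free over
$\C[\vartheta_0,\vartheta_1,\ldots]$, with a basis that is homogeneous for
the multidegree.

\begin{prop}\label{prop:exact}
Each $V_n^{(j)}$ is stable under the operators $p_k$. For $n\ge1$ and
$j\ge0$, the sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow V_n^{(j+1)}\longrightarrow V_n^{(j)}
 \xrightarrow{\ \cD_j\ }V_{n-1}^{(j)}\longrightarrow0
\end{equation}
is exact, and its maps commute with all $p_k$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lowering}(ii), $V_n^{(j)}$ is stable under every
$\Gamma_{1,k}$, and $\cD_j\Gamma_{1,k}=\Gamma_{1,k}\cD_j$ on $V_n^{(j)}$.
The same then holds for the $p_k$. By Proposition~\ref{prop:lowering}(i),
$\cD_j$ maps $V_n^{(j)}$ into $V_{n-1}^{(j)}$, and its kernel there is
$V_n^{(j+1)}$. Only surjectivity remains.

The space $\bigoplus_nV_n$ is bigraded by $(n,|\lambda|)$, with
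finite-dimensional components. Let $R$ be its bigraded dual, with the dual
basis $\{\lambda^*\}$. The transposes $\cD_j^*$ are commuting operators on
$R$, and the dual of $\bigoplus_nV_n^{(j)}$ is $R/\sum_{i<j}\cD_i^*R$. We
must show that $\cD_j^*$ is injective on this quotient. This follows from
the next claim.

\begin{cla}\label{cla:free}
The space $R$ is a free module over the polynomial ring
$\C[\cD_0^*,\cD_1^*,\ldots]$.
\end{cla}

To prove it, we first extract leading terms. Put
$\|\lambda\|=\sum_i|\lambda^i|^2$. Suppose that $\mu$ interlaces $\lambda$
and $|\lambda|-|\mu|=j$. For $1\le i<n$, put
\[
 u_i=|\lambda^i|-|\mu^i|\ge0,\qquad v_i=|\mu^i|-|\lambda^{i+1}|\ge0 .
\]
Then $j=|\lambda^n|+\sum_iu_i$ and
$|\mu^i|=|\lambda^n|+\sum_{k>i}u_k+\sum_{k\ge i}v_k$. Hence
\[
 \|\lambda\|-\|\mu\|=|\lambda^n|^2+\sum_iu_i\bigl(2|\mu^i|+u_i\bigr)
 =j^2+2\sum_{i\le k}u_iv_k .
\]
The last sum is zero exactly when, for some $a\in[n]$, we have $u_i=0$ for
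$i<a$ and $v_k=0$ for $k\ge a$. This means that $\mu$ is obtained from
$\lambda$ by deleting the layer $\lambda^a$, which then has size $j$.
Therefore
\begin{equation}\label{eq:leading}
 \cD_j^*\mu^*=\Theta_j\mu^*+\bigl(\text{terms $\lambda^*$ with }
 \|\lambda\|>\|\mu\|+j^2\bigr),
\end{equation}
where $\Theta_j\mu^*=\sum_\lambda K(\lambda,\mu)\lambda^*$, summed over the
chains $\lambda$ obtained by inserting one layer of size $j$ into $\mu$.
Comparing the terms of least norm in $\cD_i^*\cD_j^*=\cD_j^*\cD_i^*$ shows
that the $\Theta_j$ commute.

We next remove the coefficients from $\Theta_j$. Let $1\in R$ be the basis
vector with $n=0$, and let $\chi(\lambda)$ be the coefficient of $\lambda^*$
in $\Theta_{|\lambda^1|}\cdots\Theta_{|\lambda^n|}1$. Two layers of
$\lambda$ that have the same size are equal. So, if $\lambda$ has a layer of
size $j$, there is just one chain $\mu$ obtained by deleting such a layer.
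Since the $\Theta_j$ commute, we get
\[
 \chi(\lambda)=K(\lambda,\mu)\,\chi(\mu).
\]
By Lemma~\ref{lem:limit} and induction, $\chi(\lambda)\ne0$. Thus
$x_\lambda\mapsto\chi(\lambda)\lambda^*$ is a linear isomorphism
$\C[J]\to R$, and it carries multiplication by $\vartheta_j$ to $\Theta_j$.

By the consequence of Theorem~\ref{thm:BG} noted above, there is a set
$B\subset R$ of vectors, each homogeneous for the multidegree, such that the
vectors $\Theta_{j_1}\cdots\Theta_{j_m}b$ with $b\in B$, $m\ge0$ and
$j_1\le\cdots\le j_m$ form a basis of $R$. Each of them is homogeneous for
the norm $\|\cdot\|$. By \eqref{eq:leading}, the vector
$\cD^*_{j_1}\cdots\cD^*_{j_m}b$ differs from
$\Theta_{j_1}\cdots\Theta_{j_m}b$ by terms of the same bidegree and larger
norm. In each bidegree the transition matrix is therefore finite and
unitriangular. So the vectors $\cD^*_{j_1}\cdots\cD^*_{j_m}b$ also form a
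basis of $R$. This proves Claim~\ref{cla:free} and the proposition.
\end{proof}

\section{Proof of main results}
\label{sec:completion}

We now combine Propositions~\ref{prop:free} and~\ref{prop:exact}. Let
$\Omega$ be a region with profile $c$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strong}}]
Let $H_n^{(j)}(q)$ be the Hilbert series of $V_n^{(j)}$. Since $\cD_j$
lowers degrees by $j$, the sequence \eqref{eq:exact} gives
$H_n^{(j+1)}=H_n^{(j)}-q^jH_{n-1}^{(j)}$. Hence
\[
 \sum_{n\ge0}H_n^{(j)}(q)z^n=(z;q)_j\sum_{m\ge0}F_{c,m}(q)z^m,
\]
and so $P_{c,n}^{(j)}(q)=(q^\ell;q^\ell)_nH_n^{(j)}(q)$.

We show by induction on $j$ that $V_n^{(j)}$ is a graded free $A_n$-module
of finite rank for every $n$. For $j=0$ this is
Proposition~\ref{prop:free}, and for $n=0$ it is trivial. Assume that it
holds for some $j$, and let $n\ge1$.

By Proposition~\ref{prop:exact}, \eqref{eq:exact} is an exact sequence of
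finitely generated graded $A_n$-modules, and its middle term is free. The
last term is free over $A_{n-1}$. So it is zero or has depth at least $n-1$
over $A_n$. By the Auslander--Buchsbaum formula, its projective dimension
over $A_n$ is at most one. The kernel $V_n^{(j+1)}$ is therefore a graded
projective $A_n$-module, and hence it is free. This completes the induction.

The Hilbert series of $A_n$ is $1/(q^\ell;q^\ell)_n$. Consequently
$P_{c,n}^{(j)}(q)=\sum_vq^{\deg v}$, where $v$ runs over a finite
homogeneous basis of $V_n^{(j)}$ over $A_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Since $P_{c,n}=P_{c,n}^{(0)}$, Theorem~\ref{thm:strong} shows that $P_{c,n}$
is a polynomial with nonnegative integer coefficients. Multiply
\eqref{eq:recurrence} by $(q^\ell;q^\ell)_{n-1}$ and let $q\to1$. The left
side tends to $(r/\ell)P_{c,n}(1)$. By induction on $n$, for all profiles at
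once, we obtain
\[
 P_{c,n}(1)=M^n,\qquad\text{where}\quad
 M=\frac\ell r\binom{N-1}{r-1}=\frac\ell N\binom Nr .
\]

Next, $(zq;q)_\infty F_c(z,q)=(z;q)_\infty\sum_mF_{c,m}(q)z^m$. So $Q_{c,n}$
and $P_{c,n}^{(j)}$ agree in all degrees below $j$. Letting $j\to\infty$ in
Theorem~\ref{thm:strong} gives $Q_{c,n}(q)\geq_q0$.

Finally, Euler's expansion of $(z;q)_\infty$ yields
\begin{equation}\label{eq:QfromP}
 Q_{c,n}(q)=\sum_{k=0}^n(-1)^kq^{\binom k2}\qbinom nk_{q^\ell}
 P_{c,n-k}(q)\prod_{i=1}^k\frac{1-q^{i\ell}}{1-q^i},
\end{equation}
where the subscript means that $q$ is replaced by $q^\ell$. Thus $Q_{c,n}$
is a polynomial, and
$Q_{c,n}(1)=\sum_k\binom nk(-\ell)^kM^{n-k}=(M-\ell)^n$.
\end{proof}

\begin{rem}
The exponent $\ell$ cannot be lowered. For $c=(d,0,\ldots,0)$ we have
$F_{c,1}(q)=\qbinom{N-1}{r-1}/(1-q^r)$. If $\ell>1$, the numerator equals
$\binom{N/\ell-1}{r/\ell-1}\ne0$ at a primitive $\ell$th root of unity
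\cite[Lemma~3.1]{AMZ}. Hence $(1-q^a)F_{c,1}(q)$ is a polynomial only if
$\ell\mid a$.
\end{rem}

\begin{rem}
The profile $c=(1,1,1)$ has $\ell=3$, so it lies outside
Conjecture~\ref{conj:W}. Here \eqref{eq:recurrence} and \eqref{eq:QfromP}
give
\begin{align*}
 Q_{c,1}(q)&=2q+2q^2+3q^3,\\
 Q_{c,2}(q)&=q^3+3q^4+4q^5+7q^6+7q^7+9q^8+6q^9+6q^{10}+3q^{11}+3q^{12},
\end{align*}
with values $7$ and $49$ at $q=1$. Our proof realizes the coefficients of
$Q_{c,n}$ as dimensions. It does not provide an explicit multisum or a
combinatorial statistic for them, and we leave that question open.
\end{rem}

\end{document}
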